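\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\dv}{div}

\title[Local-nonlocal systems with arbitrary growth exponents]{Partial regularity for local-nonlocal systems\\ with arbitrary growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove partial $C^{1,\alpha}$ regularity for systems coupling a local operator of $p$-growth with a nonlocal operator of order $s$ and $q$-growth, for all $p,q\in(1,\infty)$ and $s\in(0,1)$. We determine exactly when the nonlocal term may be non-coercive. We also find the optimal H\"older exponent, and the optimal dimension of the singularities that the nonlocal term can create.
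\end{abstract}

\maketitle

\section{Introduction}

Operators such as $-\Delta_pu+(-\Delta_q)^su$ superpose a local and a nonlocal diffusion, and the first question about them is which of the two prevails at small scales. For scalar equations, H\"older continuity of the gradient is known for all exponents. De Filippis \& Mingione \cite{DM} proved it for $p>sq$ by perturbing the local theory (see also \cite{BKL}), and Biswas \& Topp \cite{BT} treated $p\le sq$ by viscosity methods.

For systems such methods are not available, and regularity can only be expected outside a singular set. The classical theory \cite{G} was carried over to purely nonlocal systems of quadratic growth by De Filippis, Mingione \& Nowak \cite{DMN1,DMN2}. The mixed case was opened by Antonini \& Baroni \cite{AB}, whose work is our starting point. They take $p=q=2$ and the local operator $-\dv(A(x,u)Du)$, and they allow a rough, non-coercive nonlocal term. They prove $C^{1,\min\{\beta,2(1-s)\}}$ regularity outside a set of dimension less than $n-2$, where $\beta$ measures the regularity of the data. We know of no partial regularity result for other values of $p$ and $q$.

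The present paper contributes the following:
\begin{itemize}
\item partial regularity for all $p,q,s$, for possibly unbounded solutions, and for local operators that are nonlinear in the gradient;
\item the exact range in which coercivity of the nonlocal term can be dropped, namely $W^{1,p}_\loc\subset W^{s,q}_\loc$;
\item a dimension bound governed by the number $pq(1-s)/(q-p)$, with examples showing that this number and the H\"older exponent $q(1-s)$ are optimal.
\end{itemize}

Let $n\ge2$, $N\ge1$, $p,q\in(1,\infty)$, $s\in(0,1)$, and let $\Omega\subset\R^n$ be open. We study the system
\begin{equation}\label{eq}
-\dv a(x,u,Du)+Q_\Phi u=f\qquad\text{in }\Omega .
\end{equation}
Fix $\mu\in[0,1]$ and $\Lambda,\nu\ge1$. The field $a:\Omega\times\R^N\times\R^{N\times n}\to\R^{N\times n}$ is continuous. Its derivative $\partial a$ in the last variable $z$ exists and is continuous where $\mu+|z|>0$, and
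\begin{equation}\label{a}
\begin{cases}
|a(x,v,z)|+(\mu+|z|)|\partial a(x,v,z)|\le\Lambda(\mu+|z|)^{p-1},\\
\langle\partial a(x,v,z)\xi,\xi\rangle\ge\Lambda^{-1}(\mu+|z|)^{p-2}|\xi|^2,\\
|a(x,v,z)-a(y,w,z)|\le\Lambda\,\omega(|x-y|+|v-w|)(1+|z|)^{p-1}.
\end{cases}
\end{equation}
Here $\omega:[0,\infty)\to[0,1]$ is concave and nondecreasing, with $\omega(0^+)=0$. Writing $\delta w=w(x)-w(y)$ and $d\mathfrak m=|x-y|^{-n-sq}dx\,dy$, the nonlocal operator is
\begin{equation}\label{Phi}
\langle Q_\Phi u,\vp\rangle=\iint_{\R^n\times\R^n}\Phi\big(x,y,u(x),u(y),\delta u\big)\cdot\delta\vp\dm,
\qquad |\Phi(x,y,v,w,t)|\le\nu|t|^{q-1},
\end{equation}
where $\Phi$ is a Borel map into $\R^N$. A \emph{weak solution} is a map $u:\R^n\to\R^N$ in $W^{1,p}_\loc(\Omega)\cap W^{s,q}_\loc(\Omega)$, with $\int_{\R^n}|u|^{q-1}(1+|x|)^{-n-sq}dx<\infty$, that satisfies \eqref{eq} against every $\vp\in C_c^\infty(\Omega;\R^N)$. We set
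\begin{equation}\label{exponents}
\sigma=q(1-s),\qquad \kappa_*=\frac{p\sigma}{q-p}\ \text{ if }q>p,\qquad \kappa_*=\infty\ \text{ if }q\le p .
\end{equation}
The inequality $\kappa_*\ge n$ is equivalent to $1-n/p\ge s-n/q$, that is, to $W^{1,p}_\loc\subset W^{s,q}_\loc$. Our last assumption is that
\begin{equation}\label{alt}
\text{either}\quad \kappa_*\ge n\qquad\text{or}\qquad \Phi(x,y,v,w,t)\cdot t\ge\nu^{-1}|t|^q .
\end{equation}
Two special cases convey the content of the paper. In both, \eqref{a} and \eqref{Phi} hold with $\omega(r)=\min\{1,r^\beta\}$, $\beta\in(0,1)$, and $f\in L^{n/(1-\beta)}_\loc(\Omega)$.

\begin{theorem}[Quasilinear systems]\label{model1}
Let $p=2$ and $a(x,v,z)=A(x,v)z$, let $q$ and $s$ be arbitrary, and assume \eqref{alt}. Every weak solution is of class $C^{1,\min\{\beta,\sigma\}}_\loc$ outside a relatively closed set, which is empty or has Hausdorff dimension less than $n-\min\{2,\kappa_*\}$. If $A=A(x)$, this bound improves to $n-\kappa_*$.
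\end{theorem}

\begin{theorem}[General nonlinear systems]\label{model2}
Let $p,q,s$ be arbitrary and $\mu>0$. Under \eqref{alt}, every weak solution is of class $C^{1,\min\{\beta,\sigma\}}_\loc$ outside a relatively closed set of Hausdorff dimension less than $n$. Whenever $\kappa_*<n$, there is a system satisfying all the assumptions except \eqref{alt} with a weak solution that is Lipschitz on no ball.
\end{theorem}

The number $\kappa_*$ comes from scaling. If $|Du|\approx\lambda$ on a ball of radius $r$, the ratio of the nonlocal to the local energy in that ball is $r^\sigma\lambda^{q-p}$. For $q>p$ the local operator therefore prevails wherever $r^{\kappa_*}\lambda^p$ is small, whatever the sign of $p-sq$.

\subsection*{Outline of the proof}
When $\kappa_*<n$, the local energy does not control the nonlocal one, and solutions of local comparison problems are not admissible test functions. We first prove a reverse H\"older inequality, free of tail terms, for the sum of the two pointwise energy densities. The idea of applying Gehring's lemma to a nonlocal energy density is due to Bass \& Ren \cite{BR}; for the related gain of differentiability see \cite{KMS}. This is the only step that uses \eqref{alt}.

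The frozen local operator applied to $u$ is then bounded on $W^{1,p_1}_0$ for some $p_1<p$, and the equation shows that it is small on $W^{1,p_2}_0$ for large $p_2$. By interpolation it is small on $W_0^{1,p}$, which gives a comparison estimate with a power rate. This step is a nonlinear relative of the harmonic approximation of \cite{CD}, used in \cite{AB}. The remaining regularity arguments adapt classical ones \cite{G,M1,M2}. In two of the counterexamples we prescribe the solution and obtain the kernel from the Hahn--Banach theorem.

\subsection*{Plan of the paper}
Section \ref{s:main} contains the full statements and Section \ref{s:prel} the preliminaries. Higher integrability is proved in Section \ref{s:hi} and the comparison estimate in Section \ref{s:comp}. Sections \ref{s:reg} and \ref{s:grad} deal with the regularity of $u$ and of $Du$. The counterexamples are in Section \ref{s:ex}.

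\section{Main results}\label{s:main}

Except in the counterexamples, $u$ is a weak solution of \eqref{eq} under \eqref{a}, \eqref{Phi} and \eqref{alt}. We call $a$ \emph{regular} if there is $\alpha_0\in(0,1)$ such that, for all $x_0,v_0$ and all balls $B_r$, every solution $h\in W^{1,p}(B_r)$ of $\dv a(x_0,v_0,Dh)=0$ satisfies
\begin{equation}\label{R}
\sup_{B_{r/2}}|Dh|+r^{\alpha_0}[Dh]_{C^{0,\alpha_0}(B_{r/2})}\le\Lambda\Big(\fint_{B_r}(1+|Dh|)^p\Big)^{1/p}.
\end{equation}
This holds for $a=A(x,v)z$ \cite[Ch.~III]{G} and for $a=b(x,v)(\mu^2+|z|^2)^{(p-2)/2}z$ with $b$ scalar \cite{U,AF}. We put
\[
\kappa=\min\{p,\kappa_*\}\ \text{ in general},\qquad \kappa=\min\{n+p,\kappa_*\}\ \text{ if $a$ does not depend on $v$}.
\]
The number $n+p$ only serves to keep $\kappa$ finite. We write $\MM^m=L^{m,\infty}$ for the Marcinkiewicz space.

\begin{theorem}[Partial H\"older continuity]\label{t:holder}
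Let $a$ be regular. Let $\beta_0\in(0,1)$ satisfy $\beta_0>1-\kappa/p$, and let
\[
f\in\MM^m_\loc(\Omega),\qquad\text{where }\ m=\frac n{p-(p-1)\beta_0}>1 .
\]
Then $u\in C^{0,\beta_0}_\loc(\Omega_u)$ for an open set $\Omega_u\subset\Omega$ that does not depend on $\beta_0$. There is $\zeta>0$, depending only on $n,N,p,q,s,\Lambda,\nu,\beta_0$, such that
\[
\Omega_u=\Omega\ \text{ if }\kappa(1+\zeta)\ge n,\qquad \mathcal H^{n-\kappa(1+\zeta)}(\Omega\setminus\Omega_u)=0\ \text{ otherwise}.
\]
Moreover, $\Omega_u=\Omega$ if $a$ does not depend on $v$, $sq<p$, and $u\in L^\infty_\loc(\Omega)$.
\end{theorem}

For the gradient we assume, with $\beta\in(0,1)$, that
\begin{equation}\label{hdata}
\omega(r)=\min\{1,r^\beta\},\qquad f\in\MM_\loc^{n/(1-\beta)}(\Omega).
\end{equation}
Regularity of $\Phi$ is not needed, but it improves the exponent. We set $\gamma=0$ in general. If $q\ge2$, we may instead take any $\gamma\in(0,1]$ for which
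\begin{multline}\label{T}
|\Phi(x+\xi,y+\xi,v',w',t')-\Phi(x,y,v,w,t)|\\
\le\nu(|t|+|t'|)^{q-2}|t-t'|+\nu(|t|+|t'|)^{q-1}(|\xi|+|v-v'|+|w-w'|)^\gamma
\end{multline}
holds for all values of the variables. Let $\beta_*=\min\{\beta,\sigma+\gamma\}$.

\begin{theorem}[Partial gradient H\"older continuity]\label{t:grad}
Let $a$ be regular and assume \eqref{hdata}. Then $Du$ is locally H\"older continuous in the set $\Omega_u$ of Theorem \ref{t:holder}, and $u\in C_\loc^{1,\beta_*}(\Omega_u\cap\{\mu+|Du|>0\})$.
\end{theorem}

\begin{theorem}[Systems without structure]\label{t:gen}
Let $\mu>0$ and assume \eqref{hdata}; the field $a$ need not be regular. Then $u\in C^{1,\beta_*}_\loc(\Omega_0)$ for an open set $\Omega_0$ with $\dim_{\mathcal H}(\Omega\setminus\Omega_0)\le n-\zeta$, where $\zeta>0$ depends only on $n,N,p,q,s,\Lambda,\nu,\beta$.
\end{theorem}

\begin{theorem}[Optimality]\label{t:ex}
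There are weak solutions of \eqref{eq}, with $f=0$ and $a$ regular, of the following kinds. In each case $k$ is a bounded Borel function with $k(x,y)=k(y,x)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\gamma\ge0$ and $\sigma+\gamma<1$. For $N=1$, $a=(\mu^2+|z|^2)^{(p-2)/2}z$ and some $\Phi=k|t|^{q-2}t$ with $\frac12\le k\le2$, there is a $C^1$ solution with $Du\ne0$ that is not $C^{1,\alpha}$ on any ball for any $\alpha>\sigma+\gamma$. If $\gamma>0$ and $q\ge2$, then $\Phi$ satisfies \eqref{T}.
\item Let $\kappa_*<n$. For $N=1$, $a=(1+|z|^2)^{(p-2)/2}z$ and some $\Phi=k|t|^{q-2}t$, there is a solution that is Lipschitz on no ball.
\item Let $0<D<n-\kappa_*$. For $N=2$, $a=|z|^{p-2}z$ and some $\Phi=|t|^{q-2}(t+k\,t^\perp)$, there are a solution and a compact set $\CC\subset\Omega$ with $\dim_{\mathcal H}\CC\ge D$ such that the solution is not $C^{0,\alpha}$ near any point of $\CC$ for any $\alpha>\max\{0,1-\kappa_*/p\}$. It is bounded if $sq\ge p$.
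\item Let $0<D<n-2$. For $p=q=2$, $N=2n+1$, $\Phi=0$ and some $a=A(v)z$ satisfying \eqref{a}, there is a bounded solution that is discontinuous on a compact set of dimension at least $D$.
\end{enumerate}
\end{theorem}

Here $t^\perp$ is the rotation of $t$ by a right angle, so that $\Phi\cdot t=|t|^q$ in (iii). The bound $n-\kappa$ is thus the best one independent of $N,\Lambda,\nu$ in three cases: when $a$ does not depend on $v$, when $sq\ge p$, and when $p=q=2$. By (iii), the last assertion of Theorem \ref{t:holder} fails for $sq=p<n$.

Theorems 1.1 and 1.2 of \cite{AB} are the case $p=q=2$, $a=A(x,v)z$, $\mu=1$, $\gamma\in\{0,1\}$ of Theorems \ref{t:holder} and \ref{t:grad}. The sharpness of $2(1-s)$ is supported there by a comparison with boundary regularity, and (i) provides an interior example. We do not pursue the refinements of \cite{AB} concerning BMO or Dini coefficients, potentials and explicit local estimates. We also leave open whether the exact model $-\Delta_pu+(-\Delta_q)^su=0$ has singular vector-valued solutions when $\kappa_*<n$.

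\section{Notation and preliminary results}\label{s:prel}

\subsection{Notation}
For a ball $B$, we denote by $B/2$ the concentric ball of half the radius, and we set
\[
(w)_B=\fint_Bw,\qquad \|w\|_{t,B}=\Big(\fint_B|w|^t\Big)^{1/t},\qquad [w]_E^q=\iint_{E\times E}|\delta w|^q\dm,\qquad \delta_\xi w=w(\cdot+\xi)-w .
\]
The exponent $m$ is that of Theorem \ref{t:holder}, or $n/(1-\beta)$ under \eqref{hdata}. Constants $c$ and the small exponents $\zeta,\vt$ depend only on $n,N,p,q,s,\Lambda,\nu,m$. Constants $C$ may also depend on $u$, on the system and on fixed reference balls, but never on the small ball or the test function under consideration.

\subsection{Standard inequalities}
It is well known that \eqref{a} implies $\langle a(x,v,z),z\rangle\ge c^{-1}|z|^p-c$ and
\begin{equation}\label{mono}
\begin{aligned}
\langle a(x,v,z)-a(x,v,z'),z-z'\rangle&\ge c^{-1}(\mu+|z|+|z'|)^{p-2}|z-z'|^2,\\
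|a(x,v,z)-a(x,v,z')|&\le c(\mu+|z|+|z'|)^{p-2}|z-z'| .
\end{aligned}
\end{equation}
If $\fint(1+|Z|+|Z'|)^p\le\lambda^p$, then, by H\"older's inequality when $p<2$,
\begin{equation}\label{Lp}
\fint(\mu+|Z|+|Z'|)^{p-2}|Z-Z'|^2\le\e\lambda^p\quad\Longrightarrow\quad\fint|Z-Z'|^p\le\e^{\min\{1,p/2\}}\lambda^p .
\end{equation}
The embeddings $W^{1,p}(B_1)\subset L^p(B_1)$ and $W^{s,q}(B_1)\subset L^q(B_1)$ are compact. Hence, for $B=B_r$ and every $\e>0$,
\begin{equation}\label{ehr}
\Big\|\frac wr\Big\|_{p,B}^p\le\e\|Dw\|^p_{p,B}+c_\e\Big\|\frac wr\Big\|_{1,B}^p,\qquad
\Big\|\frac w{r^s}\Big\|_{q,B}^q\le\e r^{-n}[w]_B^q+c_\e\Big\|\frac w{r^s}\Big\|_{1,B}^q .
\end{equation}
The Sobolev embeddings (see \cite[Ch.~VII]{Ad} for the limiting case) give, after scaling,
\begin{equation}\label{emb}
r^{-n}[w]_B^q\le cr^\sigma\|Dw\|_{p,B}^q\ \text{ if }\kappa_*\ge n,\qquad
[\vp]_{\R^n}\le cr^{1-s}\|D\vp\|_{L^q}\ \text{ for }\vp\in C_c^\infty(B).
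\end{equation}
The next statement is \cite[Ch.~V, Prop.~1.1]{G}, up to a covering argument.

\begin{lemma}[Gehring's lemma]\label{gehring}
Let $l>1$. There is $\e_0=\e_0(n,l)>0$ with the following property. Suppose that $0\le H\in L^1(B_0)$ and $0\le G\in L^{1+\zeta_0}(B_0)$ satisfy
\[
\fint_{B/4}H\le\e_0\fint_BH+K\Big(\fint_BH^{1/l}\Big)^l+\fint_BG\qquad\text{for all balls }B\subset B_0 .
\]
Then $\|H\|_{1+\zeta,B_0/2}\le c\|H\|_{1,B_0}+c\|G\|_{1+\zeta,B_0}$, where $\zeta\in(0,\zeta_0]$ and $c$ depend only on $n,l,K,\zeta_0$.
\end{lemma}

\begin{lemma}[Exceptional sets; {\cite[Ch.~IV, Thm.~2.2]{G}, \cite{M1}}]\label{sets}
\textup{(a)} If $G\in L^1_\loc$ and $0<d<n$, the set $\{x:\limsup_{r\to0}r^d\fint_{B_r(x)}|G|>0\}$ is $\mathcal H^{n-d}$-null. It is empty if $d\ge n$.

\textup{(b)} Let $Z\in W^{\alpha,p}_\loc$ with $0<\alpha<1$ and $\alpha p<n$. Outside a set of dimension at most $n-\alpha p$, the averages $(Z)_{B_r(x)}$ stay bounded and $\|Z-(Z)_{B_r(x)}\|_{p,B_r(x)}\to0$ as $r\to0$.
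\end{lemma}

\begin{lemma}[Interpolation]\label{interp}
Let $1<p_1<p<p_2<\infty$ and $1/p=(1-t)/p_1+t/p_2$. If a linear functional $L$ on $C^\infty_c(B;\R^N)$ satisfies $|L\vp|\le L_i\|D\vp\|_{p_i,B}$ for $i=1,2$, then $|L\vp|\le c(n,N,p_1,p_2)L_1^{1-t}L_2^t\|D\vp\|_{p,B}$.
\end{lemma}

\begin{proof}
For $1<l<\infty$ the Laplacian is an isomorphism of $W_0^{1,l'}(B)$ onto the dual of $W^{1,l}_0(B)$ \cite{Si}. Thus $L\vp=\fint_B\langle Dv,D\vp\rangle$ with $\|Dv\|_{p_i',B}\le cL_i$, and by uniqueness $v$ is the same for $i=1,2$. H\"older's inequality gives the required bound on $\|Dv\|_{p',B}$.
\end{proof}

\subsection{The right-hand side}
Fix a \emph{reference ball} $\BB=B_{2R}(x_*)\Subset\Omega$ with $R\le1/2$, and put $\BB'=\BB/2$. In $\BB$ we write $f=-\dv F$, where $F$ is the gradient of the Newtonian potential of $f1_\BB$. We use two classical properties of this potential. Under \eqref{hdata}, $F\in C^{0,\beta}$. In Theorem \ref{t:holder} we have $\max\{1,n/p\}<m<n$, so $F\in\MM^{nm/(n-m)}$ and $nm/(n-m)>p'$. In both cases there is $\zeta_0=\zeta_0(n,p,m)>0$ such that
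\begin{equation}\label{F}
\FF(B_r):=\|F-(F)_{B_r}\|_{p'(1+\zeta_0),B_r}\le Cr^{1-n/m}\qquad\text{for }B_r\subset\BB' .
\end{equation}

\subsection{The nonlocal energy density}
For a ball $B\subset\BB$ we set
\[
g_B(x)=\Big(\int_B\frac{|u(x)-u(y)|^q}{|x-y|^{n+sq}}\,dy\Big)^{1/q},\qquad
g=g_\BB+\Big(R^s\int_{\R^n\setminus\BB}\frac{|u(y)-(u)_\BB|^{q-1}}{|y-x_*|^{n+sq}}\,dy\Big)^{1/(q-1)} .
\]
Thus $\int_Bg_B^q=[u]_B^q$, and the tail enters $g$ as an additive constant. The total energy density is
\[
H=1+|Du|^p+g^q\in L^1(\BB).
\]

\begin{lemma}
Let $B=B_r\subset\BB'$ and $0<\varrho\le R$. Then
\begin{align}
|u(x)-(u)_B|&\le cr^sg_B(x)&&\text{for }x\in\overline B,\label{g1}\\
|u(x)-u(y)|&\le c|x-y|^s\big(g(x)+g(y)\big)&&\text{for }x,y\in\BB',\label{g2}\\
g(x)&\le cg_B(x)+c(g)_{B/2}&&\text{for }x\in B/2,\label{g3}\\
\int_{|x-y|>\varrho}\frac{|\delta u|^{q-1}\,dy}{|x-y|^{n+sq}}&\le c\varrho^{-s}g(x)^{q-1}&&\text{for }x\in\BB',\label{g4}\\
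|\langle Q_\Phi u,\vp\rangle|&\le c\|g\|_{L^q(B)}^{q-1}[\vp]_{\R^n}&&\text{if $\vp=0$ outside $B$}.\label{g5}
\end{align}
\end{lemma}

\begin{proof}
Jensen's inequality gives \eqref{g1}, in fact for every ball $B\subset\BB$. Applying it to the ball with diameter $[x,y]$ gives \eqref{g2}. If $x,x'\in B/2$ and $y\notin B$, then $|x'-y|\le3|x-y|$. Hence $g(x)\le g_B(x)+cr^{-s}|u(x)-u(x')|+cg(x')$, and averaging in $x'$ gives \eqref{g3}.

In \eqref{g4}, the part $y\in\BB$ is estimated by H\"older's inequality. For $y\notin\BB$ we have $|x-y|\ge|y-x_*|/2$. Inserting $(u)_\BB$ and using \eqref{g1} for $\BB$, we bound this part by $cR^{-s}g(x)^{q-1}$.

Finally, $|\langle Q_\Phi u,\vp\rangle|\le2\nu\iint_{B\times\R^n}|\delta u|^{q-1}|\delta\vp|\dm$. On $B\times\BB$ we use H\"older's inequality. By \eqref{g4} the rest is at most $cR^{-s}\int_Bg^{q-1}|\vp|$, and $R^{-s}\|\vp\|_{L^q}\le c[\vp]_{\R^n}$ because $\vp$ vanishes outside $\BB'$.
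\end{proof}

By \eqref{g5} and mollification, for every constant matrix $F_0$ and every $\vp\in W^{1,p}\cap W^{s,q}$ with compact support in $\BB'$,
\begin{equation}\label{weak}
\int\langle a(x,u,Du)-(F-F_0),D\vp\rangle\,dx+\langle Q_\Phi u,\vp\rangle=0 .
\end{equation}

\section{Energy inequality and higher integrability}\label{s:hi}

\begin{lemma}[Caccioppoli's inequality]\label{cacc}
For every $\e\in(0,1)$ there is $r_\e>0$, which may depend on $u$, such that for $B=B_r\subset\BB'$ with $r\le r_\e$, for $w=u-(u)_B$ and for every $F_0$,
\[
\fint_{B/2}\big(|Du|^p+g_{B/2}^q\big)\le\e\fint_BH+c_\e\Big[\Big\|\frac wr\Big\|_{1,B}^p+\Big\|\frac w{r^s}\Big\|_{1,B}^q+\fint_B|F-F_0|^{p'}+1\Big].
\]
\end{lemma}

\begin{proof}
Test \eqref{weak} with $\vp=\eta w$, where $\eta\in C_c^\infty(B_{3r/4})$, $0\le\eta\le1$, $\eta=1$ on $B/2$ and $|D\eta|\le c/r$. On $B\times B$ write $\delta\vp=\eta(x)\delta u+w(y)\delta\eta$. By H\"older's inequality in $x$, the second summand contributes at most $cr^{-s}\int_B|w|g^{q-1}$ in absolute value. By \eqref{g4}, so do the pairs with exactly one point in $B$. Setting $X=\iint_{B\times B}\eta(x)\,\Phi\cdot\delta u\dm$, we obtain
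\[
\frac1c\int_{B/2}|Du|^p+X\le c\int_B\Big[1+H^{1/p'}\frac{|w|}r+H^{1/q'}\frac{|w|}{r^s}+|F-F_0|\Big(|Du|+\frac{|w|}r\Big)\Big].
\]
Young's inequality followed by \eqref{ehr} bounds the right-hand side as required.

If $\Phi$ is coercive, then $X\ge\nu^{-1}[u]^q_{B/2}$ and we are done. Otherwise $\kappa_*\ge n$, and we use $X\ge[u]^q_{B/2}-(1+\nu)[u]_B^q$. By \eqref{emb},
\[
[u]_B^q\le c\,\Theta\int_BH,\qquad \Theta=r^\sigma\Big(\fint_BH\Big)^{q/p-1}.
\]
If $q\le p$, then $\Theta\le r^\sigma$. If $q>p$, then $\Theta=(r^{\kappa_*}\fint_BH)^{q/p-1}\le c(\int_BH)^{q/p-1}$. In both cases $\Theta\to0$ as $r\to0$, uniformly in the centre of $B$.
\end{proof}

\begin{proposition}[Higher integrability]\label{hi}
There are $\zeta>0$ and $c$, and a radius $r_0>0$ that may depend on $u$, such that for all $B=B_r\subset\BB'$ with $r\le r_0$,
\[
\|H\|_{1+\zeta,B/2}\le c\fint_BH+c\,\FF(B)^{p'} .
\]
\end{proposition}

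\begin{proof}
In Lemma \ref{cacc} we have $\|w/r\|_{1,B}\le c\fint_B|Du|$ by Poincar\'e's inequality, and $\|w/r^s\|_{1,B}\le c\fint_Bg$ by \eqref{g1}. Moreover, $\fint_{B/4}g^q\le c\fint_{B/2}g^q_{B/2}+c(\fint_Bg)^q$ by \eqref{g3}. With $l=\min\{p,q\}$, this gives
\[
\fint_{B/4}H\le c\e\fint_BH+c_\e\Big(\fint_BH^{1/l}\Big)^l+c_\e\fint_B|F-F_0|^{p'}
\]
on all balls of radius at most $r_\e$. Choose $c\e\le\e_0$ and apply Lemma \ref{gehring}, taking for $F_0$ the mean of $F$ on the ball of the statement.
\end{proof}

\section{Comparison and excess decay}\label{s:comp}

\subsection{Comparison with the frozen local system}
Let $B_{4r}=B_{4r}(x_0)\subset\BB'$ with $4r\le r_0$, and let $\lambda\ge1$ satisfy
\begin{equation}\label{level}
\fint_{B_{4r}}H\le\lambda^p,\qquad\FF(B_{4r})\le\lambda^{p-1}.
\end{equation}
Proposition \ref{hi} gives $\|H\|_{1+\zeta,B_{2r}}\le c\lambda^p$.

\begin{lemma}\label{diff}
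Define $t\in(0,1)$ by $\frac1q=t+\frac{1-t}{q(1+\zeta)}$. Under \eqref{level}, for all $\xi\in\R^n$,
\[
r^{-n}\int_{B_r\cap(B_r-\xi)}|\delta_\xi u|^q\le c|\xi|^{sq}\lambda^p\big(|\xi|^\sigma\lambda^{q-p}\big)^t .
\]
\end{lemma}

\begin{proof}
Use the measure $r^{-n}dx$ on $B_r\cap(B_r-\xi)$. The $L^1$ norm of $\delta_\xi u$ is at most $c|\xi|\lambda$. By \eqref{g2}, its $L^{q(1+\zeta)}$ norm is at most $c|\xi|^s\lambda^{p/q}$. Interpolate between the two.
\end{proof}

Let $\bar a=a(x_0,(u)_{B_r},\cdot)$, and let $h\in u+W_0^{1,p}(B_r)$ be the solution of $\dv\bar a(Dh)=0$ given by the theory of monotone operators. Testing with $u-h$ gives $\fint_{B_r}|Dh|^p\le c\lambda^p$. Set
\begin{equation}\label{eps}
\e=r^\sigma\lambda^{q-p}+\omega(r\lambda)+\lambda^{1-p}\FF(B_{4r}),
\end{equation}
with $\omega(r)$ in place of $\omega(r\lambda)$ if $a$ does not depend on $v$.

\begin{proposition}[Comparison estimate]\label{comp}
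There is $\vt\in(0,1)$ such that, if $\fint_{B_{4r}}H\le\lambda^p$ and $\e\le1$, then
\begin{equation}\label{comp1}
\fint_{B_r}|Du-Dh|^p\le c\e^\vt\lambda^p,\qquad
\fint_{B_\varrho}g^q\le c\Big(1+\Big(\frac r\varrho\Big)^n\e^\vt\Big)\lambda^p\quad\text{for }\varrho\le\frac r2 .
\end{equation}
\end{proposition}

\begin{proof}
The assumptions imply \eqref{level}. Integrating Lemma \ref{diff} against $|\xi|^{-n-sq}d\xi$ over $|\xi|<2r$ gives $\fint_{B_r}g_{B_r}^q\le c\e^t\lambda^p$. Together with \eqref{g3}, this proves the second estimate.

For the first, let $L\vp=\fint_{B_r}\langle\bar a(Du),D\vp\rangle$ for $\vp\in C_c^\infty(B_r)$. All norms below are averaged over $B_r$. Define $p_1<p<p_2$ by $p_1'=p'(1+\zeta)$ and $p_2=\max\{q,2p\}$. Since $|\bar a(Du)|\le cH^{1/p'}$,
\begin{equation}\label{L1}
|L\vp|\le c\lambda^{p-1}\|D\vp\|_{p_1}.
\end{equation}
On the other hand, \eqref{weak} gives
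\[
L\vp=\fint_{B_r}\big\langle\bar a(Du)-a(x,u,Du)+F-(F)_{B_{4r}},D\vp\big\rangle-|B_r|^{-1}\langle Q_\Phi u,\vp\rangle .
\]
As $\omega\le1$ is concave, the inequalities of H\"older, Jensen and Poincar\'e yield
\[
\|\bar a(Du)-a(x,u,Du)\|_{p_2'}\le c\lambda^{p-1}\Big(\fint_{B_r}\omega\big(r+|u-(u)_{B_r}|\big)\Big)^{\frac1p-\frac1{p_2}}\le c\lambda^{p-1}\e^{1/(2p)},
\]
where the argument of $\omega$ is just $r$ if $a$ does not depend on $v$. Next, $\|F-(F)_{B_{4r}}\|_{p_2'}\le c\e\lambda^{p-1}$. By \eqref{g5} and \eqref{emb},
\[
|B_r|^{-1}|\langle Q_\Phi u,\vp\rangle|\le c\lambda^{p/q'}r^{1-s}\|D\vp\|_q=c\lambda^{p-1}(r^\sigma\lambda^{q-p})^{1/q}\|D\vp\|_q .
\]
Hence $|L\vp|\le c\e^{1/p_2}\lambda^{p-1}\|D\vp\|_{p_2}$. By \eqref{L1} and Lemma \ref{interp}, $|L\vp|\le c\e^{\vt'}\lambda^{p-1}\|D\vp\|_p$ for some $\vt'>0$. This inequality no longer involves the nonlocal term, and it extends to $W_0^{1,p}(B_r)$ by density. With $\vp=u-h$ we get
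\[
\fint_{B_r}\langle\bar a(Du)-\bar a(Dh),Du-Dh\rangle\le c\e^{\vt'}\lambda^p,
\]
and we conclude by \eqref{mono} and \eqref{Lp}.
\end{proof}

\subsection{Linearization of the frozen system}
When $a$ is not regular, we replace \eqref{R} by a classical excess decay estimate, whose proof we include. Let $W(\xi)=\int_0^{|\xi|}(1+t)^{p-2}t\,dt$. This function is convex, and
\begin{equation}\label{W}
W(t\xi)\le\max\{t^2,t^p\}W(\xi)\quad(t\ge0),\qquad c^{-1}|\xi|^p-c\le W(\xi)\le c(|\xi|+|\xi|^p).
\end{equation}

\begin{lemma}[Excess decay]\label{decay}
Let $\mu>0$ and $M\ge1$. There is $c_M$, depending also on $\mu$, such that for each $\tau\in(0,1/8)$ there is $E_*>0$ with the following property. Let $x_0\in\BB'$ and $|v_0|,|z|\le M$, and let $h\in W^{1,p}(B_r)$ solve $\dv a(x_0,v_0,Dh)=0$. If $\fint_{B_r}W(Dh-z)\le E\le E_*$, then
\[
\fint_{B_{\tau r}}W\big(Dh-(Dh)_{B_{\tau r}}\big)\le c_M\tau^2E .
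\]
\end{lemma}

\begin{proof}
We may take $B_r=B_1(0)$. Let $\ell$ be affine with $|D\ell|\le M+1$, and let $\eta$ be a cut-off function between $B_\tau$ and $B_{2\tau}$. Testing with $\eta^{\max\{p,2\}}(h-\ell)$ and using \eqref{mono}, \eqref{W} and Young's inequality, we get
\begin{equation}\label{cacc2}
\fint_{B_\tau}W(Dh-D\ell)\le c_M\fint_{B_{2\tau}}W\Big(\frac{h-\ell}\tau\Big).
\end{equation}
Suppose that the assertion fails along a sequence of frozen fields $\bar a_j$, solutions $h_j$, matrices $z_j$ and numbers $E_j=e_j^2\to0$. Along a subsequence, $\partial\bar a_j(z_j)$ converges to a positive definite tensor $\mathsf A$. By \eqref{W}, the maps $w_j=(h_j-(h_j)_{B_1}-z_jx)/e_j$ are bounded in $W^{1,\min\{p,2\}}(B_1)$, so we may assume that $w_j\rightharpoonup w$. Consider
\[
R_j=e_j^{-1}\big(\bar a_j(z_j+e_jDw_j)-\bar a_j(z_j)\big)-\partial\bar a_j(z_j)Dw_j .
\]
On $\{e_j|Dw_j|\le\varrho\}$ we have $|R_j|\le o(1)|Dw_j|$ as $\varrho\to0$, uniformly in $j$. On the complement, $|R_j|\le c_{M,\varrho}W(e_jDw_j)/e_j$, and this has integral $O(e_j)$. Thus $R_j\to0$ in $L^1$ and $\dv(\mathsf ADw)=0$. By linear theory, $|w-\ell_w|\le c_M\tau^2$ on $B_{2\tau}$, where $\ell_w(x)=w(0)+Dw(0)x$.

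Let $w_j^\varrho$ be the mollification of $w_j$ at scale $\varrho<\tau$. Jensen's inequality and \eqref{W} give
\[
e_j^{-2}\int_{B_{1/2}}W\big(e_j(w_j-w_j^\varrho)/\tau\big)\le c(\varrho/\tau)^{\min\{p,2\}},
\]
while $w_j^\varrho\to w^\varrho$ uniformly on $B_{1/2}$. Letting $j\to\infty$ and then $\varrho\to0$, we obtain
\[
\limsup_{j\to\infty}e_j^{-2}\fint_{B_{2\tau}}W\big(e_j(w_j-\ell_w)/\tau\big)\le c_M\tau^2 .
\]
Apply \eqref{cacc2} with $\ell=(h_j)_{B_1}+z_jx+e_j\ell_w$. By convexity, replacing $D\ell$ with $(Dh_j)_{B_\tau}$ costs only a constant factor. This is a contradiction if the constant in the statement is large enough.
\end{proof}

\section{The regular set and H\"older continuity of solutions}\label{s:reg}

We define $\Omega_u$ as the union, over all reference balls $\BB$, of the sets
\begin{equation}\label{regset}
\Big\{x\in\BB':\ \liminf_{r\to0}\,r^\kappa\fint_{B_r(x)}H=0\Big\}.
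\end{equation}

\begin{proof}[Proof of Theorem \ref{t:holder}]
Under the assumptions of Proposition \ref{comp}, \eqref{R} gives $|Dh|\le c\lambda$ on $B_{r/2}$. Hence, by \eqref{comp1},
\begin{equation}\label{step}
\fint_{B_{4\tau r}}H\le c_0(1+\tau^{-n}\e^\vt)\lambda^p\qquad\text{for }\tau\le1/8 .
\end{equation}
Fix $\tau$ so that $2c_0\le\tau^{p(\beta_0-1)}$. For a large number $L\ge4/r_0$ and a ball $B_{4r}(x)\subset\BB'$, consider the conditions
\begin{equation}\label{cond}
\fint_{B_{4r}(x)}H\le\lambda^p,\qquad Lr^{\beta_0-1}\le\lambda\le L^{-1}r^{-\kappa/p},\qquad r\le L^{-1}.
\end{equation}
They make each term of \eqref{eps} small. The first is at most $L^{-\sigma}$ if $q\le p$, and at most $L^{p-q}$ if $q>p$, because $\kappa\le\kappa_*$. The second is at most $\omega(1/L)$, because $\kappa\le p$ when $a$ depends on $v$. The third is at most $CL^{1-p}$ by \eqref{F}, because $1-n/m=(p-1)(\beta_0-1)$. Fix $L$ so that \eqref{cond} implies $\e^\vt\le\tau^n$. By \eqref{step} and $1-\beta_0<\kappa/p$, if \eqref{cond} holds for $(r,\lambda)$, then it holds for $(\tau r,\tau^{\beta_0-1}\lambda)$.

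Let $x_0$ belong to the set \eqref{regset}. For a suitable small $r$ and $\lambda=L^{-1}r^{-\kappa/p}$, conditions \eqref{cond} hold at $x_0$, the first one strictly. They then hold at all $x$ near $x_0$, and iteration gives
\begin{equation}\label{morrey}
\fint_{B_\varrho(x)}H\le C\varrho^{-p(1-\beta_0)}\qquad\text{for $\varrho\le r$ and $x$ near $x_0$}.
\end{equation}
Thus the set \eqref{regset} is open, and $u\in C^{0,\beta_0}$ near $x_0$ by Morrey's lemma. At every other point of $\BB'$, Jensen's inequality gives $\liminf_{r\to0}r^{\kappa(1+\zeta)}\fint_{B_r}H^{1+\zeta}>0$. The assertions on the size of $\Omega\setminus\Omega_u$ follow from Proposition \ref{hi} and Lemma \ref{sets}(a), since countably many balls $\BB'$ cover $\Omega$.

Finally, let $a$ be independent of $v$, let $sq<p$, and let $u$ be bounded in $\BB$. For $B=B_r$ we then have $g^q\le cg_{B/2}^q+Cr^{-sq}$ on $B/4$. Lemma \ref{cacc} and \eqref{F} give $\fint_{B/4}H\le\fint_BH+Cr^{-p}$ for small $r$, whence $\fint_{B_r}H\le Cr^{-p}$ by iteration. Since $sq<p$ implies $\kappa>p$, every point of $\BB'$ lies in the set \eqref{regset}.
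\end{proof}

\section{Regularity of the gradient}\label{s:grad}

Throughout this section we assume \eqref{hdata}, so that $F\in C^{0,\beta}$.

\subsection{The optimal exponent}
\begin{proposition}\label{opt}
If $u\in C^{1,\alpha}$ near $x_0$ for some $\alpha\in(0,1)$, and $\mu+|Du(x_0)|>0$, then $u\in C^{1,\beta_*}$ near $x_0$.
\end{proposition}

\begin{proof}
Let $\gamma'=\min\{\alpha,\gamma\}$ and $\alpha'=\min\{\beta,\sigma+\gamma'\}$. It suffices to show that $u\in C^{1,\alpha'}$ near $x_0$, since finitely many repetitions lead to $\beta_*$. Let $u\in C^{1,\alpha}(B_{4\varrho_0}(x_0))$ with $\varrho_0$ small. We claim that
\begin{equation}\label{besov}
|\langle Q_\Phi u,\vp\rangle|\le Cr^{\alpha'}\|D\vp\|_{L^1}\qquad\text{for }\vp\in C_c^\infty(B_r(\bar x)),\quad B_r(\bar x)\subset B_{\varrho_0}(x_0).
\end{equation}
Put $K(y,\xi)=\Phi(y+\xi,y,u(y+\xi),u(y),\delta_\xi u(y))$ and $I(\xi)=\int K(y,\xi)\cdot\delta_\xi\vp(y)\,dy$, so that $\langle Q_\Phi u,\vp\rangle=\int I(\xi)|\xi|^{-n-sq}d\xi$. For $|\xi|\le\varrho_0$ and $y,y'\in B_{2\varrho_0}(x_0)$ we have
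\[
|K(y,\xi)-K(y',\xi)|\le C|\xi|^{q-1}|y-y'|^{\gamma'} .
\]
For $\gamma=0$ this follows from \eqref{Phi}. Otherwise it follows from \eqref{T} and $|\delta_\xi u(y)-\delta_\xi u(y')|\le C|\xi||y-y'|^\alpha$.

If $|\xi|\le r$, subtracting the constant $K(\bar x,\xi)$ gives $|I(\xi)|\le C|\xi|^qr^{\gamma'}\|D\vp\|_{L^1}$. If $r<|\xi|\le\varrho_0$, moving the difference onto $K$ gives $|I(\xi)|\le C|\xi|^{q-1+\gamma'}\|\vp\|_{L^1}$. The range $|\xi|>\varrho_0$ contributes at most $C\|\vp\|_{L^1}$. Since $\|\vp\|_{L^1}\le cr\|D\vp\|_{L^1}$, the total is at most
\[
C\Big(r^{\sigma+\gamma'}+r\int_r^{\varrho_0}t^{\sigma+\gamma'-2}dt+r\Big)\|D\vp\|_{L^1},
\]
which proves \eqref{besov} because $\alpha'<1$.

Let $\mathsf A=\partial a(x_0,u(x_0),Du(x_0))$ and $z=(Du)_{B_r(\bar x)}$. Given $\eta>0$, for $\varrho_0$ small enough we have on $B_r(\bar x)$
\[
|a(x,u,Du)-a(\bar x,u(\bar x),z)-\mathsf A(Du-z)|\le Cr^\beta+\eta|Du-z| .
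\]
By \eqref{weak}, \eqref{besov} and density,
\[
\Big|\int\langle\mathsf ADu,D\vp\rangle\Big|\le\int\big(Cr^{\alpha'}+\eta|Du-z|\big)|D\vp|\qquad\text{for }\vp\in W_0^{1,2}(B_r(\bar x)).
\]
Take $\vp=u-h$, where $h$ is the $\mathsf A$-harmonic map with the boundary values of $u$. Campanato's estimate for $h$ shows that $\phi(\varrho)=\int_{B_\varrho(\bar x)}|Du-(Du)_{B_\varrho(\bar x)}|^2$ satisfies
\[
\phi(\varrho)\le c(\mathsf A)\big[(\varrho/r)^{n+2}+\eta^2\big]\phi(r)+Cr^{n+2\alpha'}\qquad\text{for }\varrho\le r .
\]
For small $\eta$, the iteration lemma \cite[Ch.~III, Lemma 2.1]{G} gives $\phi(\varrho)\le C\varrho^{n+2\alpha'}$, uniformly for $\bar x$ near $x_0$. Hence $Du\in C^{0,\alpha'}$ near $x_0$.
\end{proof}

\subsection{H\"older continuity with some exponent}
Let $\vt_1=\vt\min\{\sigma,\beta\}/4$, and fix any $\vt_0$ with
\[
0<\vt_0\le\min\{(1-s)/2,\ \vt_1/p\}.
\]
For $\lambda=r^{-\vt_0}$, the number \eqref{eps} satisfies $\e\le Cr^{\min\{\sigma,\beta\}/2}$. Therefore, for small $r$, Proposition \ref{comp} applies and gives
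\begin{equation}\label{rate}
\fint_{B_{4r}}H\le r^{-p\vt_0}\quad\Longrightarrow\quad\fint_{B_r}|Du-Dh|^p\le Cr^{\vt_1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:grad}]
Take in addition $\vt_0<\alpha_0\vt_1/(2n)$, and let $x_0$ belong to the set \eqref{regset}. Estimate \eqref{morrey} holds for every $\beta_0$ close to $1$. So the premise of \eqref{rate} holds for all small balls centred near $x_0$. By \eqref{R}, for $\varrho\le r/2$,
\[
\fint_{B_\varrho}|Du-(Du)_{B_\varrho}|^p\le C(\varrho/r)^{\alpha_0p}r^{-\vt_0p}+C(r/\varrho)^nr^{\vt_1}.
\]
For $\varrho=r^{1+\vt_1/(2n)}$, both terms are positive powers of $\varrho$. Campanato's theorem gives the H\"older continuity of $Du$ near $x_0$, and Proposition \ref{opt} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Call $x_0\in\BB'$ \emph{good} if, as $r\to0$, the averages $(Du)_{B_r(x_0)}$ stay bounded and
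\[
\|Du-(Du)_{B_r(x_0)}\|_{p,B_r(x_0)}\to0,\qquad r^{p\vt_0}\fint_{B_r(x_0)}H\to0 .
\]

\emph{Step 1: regularity near a good point.} By Poincar\'e's inequality on dyadic balls, $(u)_{B_r(x_0)}$ stays bounded too. Choose $M$ with $|(u)_{B_r(x_0)}|+|(Du)_{B_r(x_0)}|<M-1$ for small $r$. Let $\alpha=\vt_1/p$ and $r_k=\tau^kr$. We choose small numbers $\tau$, $E$ and $r$, in this order. We claim that for all centres near $x_0$ and all $k\ge0$,
\begin{equation}\label{ind}
\begin{gathered}
\fint_{B_{4r_k}}H\le r_k^{-p\vt_0},\qquad E_k:=\fint_{B_{r_k}}W\big(Du-(Du)_{B_{r_k}}\big)\le E\tau^{\alpha k},\\
|(u)_{B_{r_k}}|+|(Du)_{B_{r_k}}|\le M .
\end{gathered}
\end{equation}
For $k=0$ and small $r$, these inequalities are strict at $x_0$, even with $M-1$ in place of $M$. They therefore hold nearby.

Assume \eqref{ind} up to $k$, and let $h$ be the comparison map on $B_{r_k}$. By \eqref{rate} and \eqref{W},
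\[
\fint_{B_{r_k}}W(Du-Dh)\le Cr_k^\alpha\le\tau^{n+2}E\tau^{\alpha k}
\]
if $r$ is small. For small $E$, Lemma \ref{decay} applies to $h$ with $z=(Du)_{B_{r_k}}$, and we get $E_{k+1}\le c_M\tau^2E\tau^{\alpha k}$. This gives the second inequality for $k+1$ if $c_M\tau\le1$.

Next, $\fint_{B_{r_k}}|Du|^p\le c_M$. By the second estimate in \eqref{comp1}, for small $r$,
\[
\fint_{B_{4r_{k+1}}}H\le c_M\tau^{-n}+c(1+\tau^{-n}\e^\vt)r_k^{-p\vt_0}\le3c\,r_k^{-p\vt_0}.
\]
This gives the first inequality if $3c\tau^{p\vt_0}\le1$. Finally, from step $j$ to step $j+1$ the two averages change by at most $c_M\tau^{-n}(E_j^{1/2}+r_j)$. These numbers add up to less than $1$ if $E$ and $r$ are small, which proves \eqref{ind}.

By Jensen's inequality, $\fint_{B_{r_k}}|Du-(Du)_{B_{r_k}}|\le cE_k^{1/2}$. Hence $Du\in C^{0,\alpha/2}$ near $x_0$, and Proposition \ref{opt} applies.

\emph{Step 2: dimension of the remaining points.} By Lemma \ref{sets}, it suffices to show that $Du$ lies in a fractional Sobolev space, of an order depending only on the stated quantities. We follow the method of \cite{M1,M2}. Fix $B_{4r}\subset\BB'$ with $4r\le r_0$. Lemma \ref{diff}, with $\lambda$ large, gives $\|\delta_\xi u\|_{L^q(B_{r/2})}\le C|\xi|^{s'}$ for $|\xi|<r/8$, where $s'=s+t(1-s)$.

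Let $\eta\in C_c^\infty(B_{r/4})$ be a cut-off function equal to $1$ on $B_{r/8}$, and put $\psi=\eta\,\delta_\xi u$. Then $\|\delta_{\xi'}\psi\|_{L^q}\le C\min\{|\xi|,|\xi'|\}^{s'}$ for all $\xi'$, and so $[\psi]_{\R^n}\le C|\xi|^{s'-s}$. Test \eqref{weak} with $\delta_{-\xi}\psi$. Using \eqref{g5}, $F\in C^{0,\beta}$ and $\|\delta_\xi u\|_{L^p(B_{r/2})}\le C|\xi|$, we find
\begin{multline*}
\int\eta\,\big\langle a(x,u,Du(\cdot+\xi))-a(x,u,Du),\delta_\xi Du\big\rangle\\
\le C|\xi|^{s'-s}+C|\xi|^\beta+C\int_{B_{r/4}}\omega(|\xi|+|\delta_\xi u|)\big(H+H(\cdot+\xi)\big).
\end{multline*}
By Proposition \ref{hi} and the inequalities of H\"older and Jensen, the last term is at most $C|\xi|^{\beta\zeta/(1+\zeta)}$. Now \eqref{mono} and \eqref{Lp} give $\|\delta_\xi Du\|_{L^p(B_{r/8})}\le C|\xi|^{\vt_2}$ for some $\vt_2\in(0,1)$. Thus $Du\in W^{\alpha',p}_\loc$ for every $\alpha'<\vt_2$.
\end{proof}

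\section{Counterexamples}\label{s:ex}

We now prove Theorem \ref{t:ex}, writing $J(t)=|t|^{q-2}t$.

\subsection{The H\"older exponent}
\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(i)}]
For $x,y\in\R$ set
\[
k_0(x,y)=2^{-j\gamma}\cos\big(2^{j-1}(x+y)\big)\qquad\text{if }2^{-j}<|x-y|\le2^{1-j},\quad j\ge1,
\]
and $k_0=0$ otherwise. Let $u(x)=U(x_1)$, with $U'$ uniformly close to $1$, and let
\[
k(x,y)=\big(1+\eta k_0(x_1,y_1)\big)\Big(\int_0^1U'(y_1+t(x_1-y_1))\,dt\Big)^{1-q}
\]
for a small $\eta>0$. Then $kJ(\delta u)=(1+\eta k_0)J(x_1-y_1)$. Since $\sigma<1$, the function $u$ satisfies the tail condition and the integrals below converge absolutely. For $\vp\in C_c^\infty(\R^n)$ put $\psi(x_1)=\int\vp\,dx_2\cdots dx_n$. Integrating out the other variables, we get, with some $c_1>0$,
\[
\langle Q_\Phi u,\vp\rangle=c_1\int_0^\infty h^{\sigma-2}\int_\R\big(1+\eta k_0(t+\tfrac h2,t-\tfrac h2)\big)\big(\psi(t+\tfrac h2)-\psi(t-\tfrac h2)\big)\,dt\,dh .
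\]
The summand $1$ contributes nothing, and
\[
\int\cos(2^jt)\big(\psi(t+\tfrac h2)-\psi(t-\tfrac h2)\big)dt=2^{1-j}\sin(2^{j-1}h)\int\cos(2^jt)\psi'(t)\,dt .
\]
Therefore $\langle Q_\Phi u,\vp\rangle=\eta c_2\int V\psi'$, where
\[
V(t)=\sum_{j\ge1}2^{-j(\sigma+\gamma)}\cos(2^jt),\qquad c_2=2c_1\int_1^2h^{\sigma-2}\sin(h/2)\,dh>0 .
\]
The function $b(t)=(\mu^2+t^2)^{(p-2)/2}t$ is a smooth diffeomorphism near $t=1$. Defining $U$ by $b(U')=b(1)-\eta c_2V$, we obtain a solution in $\R^n$.

The Weierstrass function $V$ lies in $C^{0,\sigma+\gamma}(\R)$, and has no larger H\"older exponent on any interval \cite{H}. The same is then true of $U'$. For small $\eta$ we have $\frac12\le k\le2$. Finally, $|k_0(x+\xi,y+\xi)-k_0(x,y)|\le2|\xi|^\gamma$. The same bound holds for $k$ up to a constant, which gives \eqref{T}.
\end{proof}

\subsection{Duality and a building block}
\begin{lemma}\label{HB}
Let $K(y,x)=-K(x,y)$, and suppose that $\NN(\vp)=\iint|K\cdot\delta\vp|\dm$ is finite on $C^\infty_c(\Omega;\R^N)$. If a linear functional satisfies $|T\vp|\le C\NN(\vp)$, then there is a symmetric Borel function $k$ with $|k|\le C$ and $T\vp+\iint k\,K\cdot\delta\vp\dm=0$ for all $\vp$.
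\end{lemma}

\begin{proof}
The map $K\cdot\delta\vp\mapsto-T\vp$ is well defined and bounded on a subspace of $L^1(\mathfrak m)$. Extend it by the Hahn--Banach theorem and represent it by $k\in L^\infty$. Since $K\cdot\delta\vp$ is symmetric, we may symmetrize $k$.
\end{proof}

Fix an integer $l\ge2$ with $l(\min\{p,q\}-1)\ge2$. Let $\phi\in C^2(\R^n)$ be radial, equal to $1$ on $B_1$ and to $0$ outside $B_2$, with radial derivative a constant multiple of $(|x|-1)^l(2-|x|)^l$ in between.

\begin{lemma}\label{bump}
The function $|D\phi|^{p-2}|D^2\phi|$ is bounded on $\{D\phi\ne0\}$, so $\Delta_p\phi\in L^\infty$. For all smooth $\vp$ and all $b\in\R$,
\[
\Big|\iint_{|x-y|<1}J(\delta\phi)\,\delta\vp\dm\Big|\le C\int_{B_3}|\vp-b| .
\]
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to the complement of $B_2\setminus B_1$. Then $|D\phi|\approx d^l$ and $|D^2\phi|\le Cd^{l-1}$, which gives the first claim. By symmetrization, the double integral equals $\int(\vp(x)-b)\int_{|\xi|<1}Z(x,\xi)|\xi|^{-n-sq}d\xi\,dx$, where
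\[
Z(x,\xi)=J(\phi(x)-\phi(x+\xi))+J(\phi(x)-\phi(x-\xi)),
\]
provided that the inner integral converges absolutely with a bound independent of $x$. As $Z=0$ for $x\notin B_3$, this bound is all we need.

If $q\ge2$, then $|Z|\le C|\xi|^q$. Let $q<2$. For $|\xi|\ge d(x)/2$ we have $|Z|\le C|\xi|^{(l+1)(q-1)}\le C|\xi|^q$. For $|\xi|<d(x)/2$ we use $|J(t+t')-J(t)|\le C|t|^{q-2}|t'|$ with $t=\pm D\phi(x)\cdot\xi$, and obtain
\[
|Z|\le Cd^{l(q-1)-1}|\xi|^q\Big|\frac x{|x|}\cdot\frac\xi{|\xi|}\Big|^{q-2}.
\]
The last factor is integrable over directions because $q>1$.
\end{proof}

In the next two examples $\kappa_*<n$, and we put
\[
\theta=1-\frac{\kappa_*}p=s-\frac{\kappa_*}q=\frac{sq-p}{q-p},\qquad\text{so that}\qquad 1-\frac np<s-\frac nq<\theta<s .
\]

\subsection{Failure of partial regularity without coercivity}
\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(ii)}]
Fix $\theta'\in(s-n/q,\theta)$ and a dense sequence $(x_j)$ in $\R^n$. Starting from $u_0=0$, define
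\[
u_j=u_{j-1}+\varrho_j^{\theta'}\phi\Big(\frac{\cdot-x_j}{\varrho_j}\Big),\qquad T_j=-\dv\big(a(Du_j)-a(Du_{j-1})\big),\qquad B^j=B_{3\varrho_j}(x_j).
\]
The function $T_j$ is supported in $B^j$ and has mean zero. Up to constants $C_j$ that depend on $u_{j-1}$ but not on $\varrho_j\le1$, the quantity $1+|Du_j|$ is comparable to $1+\varrho_j^{\theta'-1}|D\phi|$. Lemma \ref{bump} therefore gives $|T_j|\le C_j\varrho_j^{\theta'(p-1)-p}$. Since $\theta'<\theta$, we have $\theta'(p-1)-p>\theta'(q-1)-sq$. We can thus choose $\varrho_j\le\varrho_{j-1}/10$, with $\varrho_0=1$, so small that
\[
|T_j|\le2^{-j}\varrho_j^{\theta'(q-1)-sq},\qquad \|u_j-u_{j-1}\|_{W^{1,p}\cap W^{s,q}}\le2^{-j},\qquad \operatorname*{osc}_{B^j}u_{j-1}\le\tfrac14\varrho_j^{\theta'}.
\]
Let $u=\lim u_j\in W^{1,p}(\R^n)\cap W^{s,q}(\R^n)$ and $t_j=u_{j-1}(x_j)+\frac12\varrho_j^{\theta'}$. Remove $\bigcup_{i>j}B^i$ from $B_{\varrho_j}(x_j)$ and from $B^j\setminus B_{2\varrho_j}(x_j)$. This leaves two sets $P_j^+$ and $P_j^-$, of measure comparable to $|B^j|$, on which $u=u_j$. Hence $\pm(u-t_j)\ge\frac14\varrho_j^{\theta'}$ on $P^\pm_j$. As $\theta'<1$, the function $u$ is Lipschitz on no ball.

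Let $\NN(\vp)=\iint|\delta u|^{q-1}|\delta\vp|\dm$. For $x\in B^j$, compare $\vp(x)$ with its mean on $P_j^+$ if $u(x)\le t_j$, and with its mean on $P_j^-$ otherwise. Then compare the two means. All the pairs involved satisfy $|\delta u|\ge\frac14\varrho_j^{\theta'}$ and $|x-y|\le6\varrho_j$, so
\[
\int_{B^j}|\vp-(\vp)_{P_j^+}|\le C\varrho_j^{sq-\theta'(q-1)}\NN(\vp),
\]
with $C$ independent of $j$. It follows that $|\int\langle a(Du),D\vp\rangle|\le\sum_j|\int T_j\vp|\le C\NN(\vp)$. Lemma \ref{HB} with $K=J(\delta u)$ provides $k$.
\end{proof}

\subsection{Singular sets of nearly maximal dimension}
Let $D_*=n-\kappa_*$ for (iii) and $D_*=n-2$ for (iv). For small $\varrho$ and $M=\lceil\varrho^{-D}\rceil$ we have $M\varrho^{D_*}<1$, and there are maps $S_i(x)=x_i+\varrho x$, $1\le i\le M$, such that the balls $S_i(\overline B_1)$ are disjoint and contained in $B_{1/4}$. Their attractor $\CC$ has dimension $\log M/\log(1/\varrho)\in[D,D_*)$ \cite{Hu}.

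For a word $I=i_1\dots i_h$ let $S_I=S_{i_1}\circ\dots\circ S_{i_h}$, $r_I=\varrho^h$, $B^I=S_I(B_1)$ and $R_I=B^I\setminus\bigcup_i\overline{B^{Ii}}$. We write $I^-$ for $I$ without its last letter, and $I\ge G$ if $I$ begins with the word $G$. If $d\ge D_*$, then $\sum_{I\ge G}r_I^d\le Cr_G^d$. Telescoping, we deduce that for any vectors $\ell_I$,
\begin{equation}\label{hardy}
\sum_{I\ge G}r_I^d|\ell_I-\ell_G|\le C\sum_{I>G}r_I^d|\ell_I-\ell_{I^-}|\qquad(d\ge D_*).
\end{equation}
Here and below, $C$ may depend on $\varrho$ but not on the words.

\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(iii)}]
Fix $y_0$ with $|y_0|=5/8$, let $e_1,e_2$ be the standard basis of $\R^2$, and set
\[
w(x)=\phi(50(x-y_0))e_1+\phi(50(x+y_0))e_2,\qquad u=\sum_Ir_I^\theta\,w\circ S_I^{-1},\qquad\Omega=B_{1/4}.
\]
The map $w$ is supported in $B_{3/4}\setminus B_{1/2}$, so the summands have disjoint supports. The local and nonlocal energies of the $I$-th summand are constant multiples of $r_I^{D_*}$. Hence $u\in W^{1,p}(\R^n)\cap W^{s,q}(\R^n)$. The map $u$ oscillates by at least $r_I^\theta$ on $B^I$, so it has the stated singularities on $\CC$. It is bounded if $\theta\ge0$.

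Let $T=-\Delta_pu+Q_Ju$ and $\NN(\vp)=\iint|J(\delta u)^\perp\cdot\delta\vp|\dm$. By Lemma \ref{HB}, it remains to prove that $|T\vp|\le C\NN(\vp)$ for $\vp\in C_c^\infty(\Omega;\R^2)$. Put $R_I^*=R_I\cup R_{I^-}$, with $R^*_\emptyset=R_\emptyset$, and
\[
O_I=\int_{R_I^*}|\vp-(\vp)_{R_I^*}|,\qquad \chi=\theta(q-1)-sq=\theta(p-1)-p=-\kappa_*-\theta<0 .
\]

\emph{Step 1: $|T\vp|\le C\sum_Ir_I^\chi O_I$.} By Lemma \ref{bump} and scaling, the local term on $R_I$ is at most $Cr_I^\chi O_I$. So is the contribution of the pairs in $R_I\times R_I$: use the lemma when $|x-y|<r_I/50$, and the boundedness of the rescaled kernel otherwise.

For the other pairs we apply \eqref{hardy} to $\ell_I=(\vp)_{R_I}$. For $b\in\{0,\theta(q-1)\}$ we have $n+b\ge D_*$, and so
\begin{equation}\label{chain}
\sum_{I\ge G}r_I^b\int_{R_I}|\vp-(\vp)_{R_G}|\le C\sum_{I\ge G}r_I^bO_I .
\end{equation}
Suppose that $x$ and $y$ lie in different sets $R_I$, and that $B^G$ is the smallest ball of the family containing both. If $\delta u\ne0$, then $|x-y|\ge\varrho r_G/4$. Using \eqref{chain} and $\int_{B^G}|u|^{q-1}\le Cr_G^{n+\theta(q-1)}$, we bound the contribution of these pairs by
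\[
Cr_G^{-n-sq}\iint_{B^G\times B^G}|u(x)|^{q-1}|\delta\vp|\,dx\,dy\le C\sum_{I\ge G}\big(r_G^{-sq}r_I^{\theta(q-1)}+r_G^\chi\big)O_I .
\]
For fixed $I$, the sum of the brackets over $G\le I$ is at most $Cr_I^\chi$. Finally, the pairs with a point outside $B_1$ contribute at most $C\int|u|^{q-1}|\vp|$. This is controlled by \eqref{chain} with $G=\emptyset$, because $\vp=0$ on $B_1\setminus B_{1/4}$ and hence $|(\vp)_{R_\emptyset}|\le CO_\emptyset$.

\emph{Step 2: a Korn-type inequality.} Let $\NN_I$ be the part of $\NN(\vp)$ coming from $R_I^*\times R_I^*$. We claim that there are $\ell_I\in\R$ and $b_I\in\R^2$, with $\ell_\emptyset=0$, such that
\begin{equation}\label{korn}
r_I^\chi\int_{R_I^*}|\vp-\ell_Iu-b_I|\le C\NN_I .
\end{equation}
Rescale $B^I$ to $B_1$ and multiply $u$ by $r_I^{-\theta}$. Then $R^*_I$, and $u$ on $R_I^*$, are bounded uniformly in $I$. Moreover, $u$ takes the values $v_0=0$, $v_1=e_1$, $v_2=e_2$ on three fixed balls $P_0,P_1,P_2\subset B_1\setminus B_{1/4}$. Put
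\[
b=(\vp)_{P_0},\qquad \ell=\big((\vp)_{P_1}-b\big)\cdot e_1,\qquad\psi=\vp-\ell u-b,\qquad\psi_i=(\psi)_{P_i}.
\]
For $I=\emptyset$ this gives $\ell=0$. Since $(\delta u)^\perp\cdot\delta\psi=(\delta u)^\perp\cdot\delta\vp$, the three numbers $(v_i-v_j)^\perp\cdot(\psi_i-\psi_j)$ are bounded by $C\NN_I$. Together with $\psi_0=0$ and $\psi_1\cdot e_1=0$, they determine $\psi_1$ and $\psi_2$. Thus $|\psi_i|\le C\NN_I$. For every $v\in\R^2$, the three vectors $J(v-v_i)^\perp$ span $\R^2$, and they depend continuously on $v$. Hence, for $x\in R_I^*$,
\[
|\psi(x)|\le C\sum_i|J(u(x)-v_i)^\perp\cdot\psi(x)|\le C\sum_i\fint_{P_i}|J(\delta u)^\perp\cdot\delta\vp|\,dy+C\NN_I .
\]
Integrating in $x$ and scaling back gives \eqref{korn}.

\emph{Step 3: conclusion.} Since $n+\chi+\theta=D_*$, \eqref{korn} gives $r_I^\chi O_I\le C\NN_I+Cr_I^{D_*}|\ell_I|$. Now compare \eqref{korn} for $I$ and for $I^-$ on the common set $R_{I^-}$. There $u$ equals $0$ and $r_{I^-}^\theta e_1$ on fixed proportions of the measure, so
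\[
r_I^{D_*}|\ell_I-\ell_{I^-}|\le C(\NN_I+\NN_{I^-}).
\]
By \eqref{hardy} with $G=\emptyset$, we get $\sum_Ir_I^\chi O_I\le C\sum_I\NN_I\le C(M+1)\NN(\vp)$. With Step 1, this completes the proof.
\end{proof}

The last example is purely local. It is in the tradition of \cite{GM,So,Ma}, and the recovery of the coefficients from a divergence-free flux follows Sou\v cek \cite{So}.

\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(iv)}]
Let $R=R_\emptyset$ and $\Omega=B_1$. Say that a smooth map $v$ on $\overline B_1\setminus\CC$ has \emph{degree} $d$ if $v\circ S_i=\varrho^dv$ for all $i$. A map of degree $0$ is bounded, and it lies in $W^{1,2}(B_1)$ because $\sum_Ir_I^{n-2}<\infty$ and $\mathcal H^{n-1}(\CC)=0$.

Choose $\eta\in C^\infty(\R^n)$, positive on $R$ and zero elsewhere. Choose $\psi\in C^\infty(\R^n;\R^n)$, supported in a sufficiently thin neighbourhood of $\partial B_1$, with $\psi(x)=x$ near $\partial B_1$. Then
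\[
u=\sum_I(\eta,\eta x,\psi)\circ S_I^{-1}:\ \overline B_1\setminus\CC\to\R^{2n+1}
\]
has degree $0$, and $Du$ has rank $n$ everywhere. We extend $u$ by zero outside $\overline B_1$. Two distinct points of $\overline R$ have the same image only if both belong to $\{y,S_1y,\dots,S_My\}$ for some $y\in\partial B_1$. By compactness, every map of degree $0$ is therefore a continuous function of $u$. Since $u$ is not constant, it is discontinuous at every point of $\CC$.

Next we build a vector field $V$ of degree $-1$ with $\dv V>0$. Take a smooth field on $\overline R$ equal to $x$ near $\partial B_1$ and to $\varrho^{-1}S_i^{-1}x$ near $S_i(\partial B_1)$. Its divergence is positive near $\partial R$, and has integral $|\partial B_1|(1-M\varrho^{n-2})>0$. Since $R$ is connected, every function in $C_c^\infty(R)$ with mean zero is the divergence of a field in $C^\infty_c(R)$. Adding such a field, we make the divergence positive on $\overline R$. We then extend with degree $-1$.

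Let $L=(Du^TDu)^{-1}Du^T$, so that $L_j^\alpha\partial_iu^\alpha=\delta_{ij}$, with summation over repeated indices. Put
\[
G_{ij}^\alpha=V_jL_i^\alpha-V_iL_j^\alpha,\qquad P_i^\alpha=\partial_jG_{ij}^\alpha .
\]
The tensor $G$ has degree $0$ and is antisymmetric in $i,j$. Hence $P\in L^2(B_1)$ has degree $-1$, $\dv P=0$ in the sense of distributions in $B_1$, and
\[
\langle P,Du\rangle=\partial_j(G^\alpha_{ij}\partial_iu^\alpha)=(n-1)\dv V>0\qquad\text{outside }\CC .
\]
By compactness of $\overline R$ and scaling, for small $\e>0$ the matrix $b=P-\e Du$ still satisfies $\langle b,Du\rangle>0$. The tensor
\[
\tilde A=\e\,\mathrm{Id}+\frac{b\otimes b}{\langle b,Du\rangle}
\]
has degree $0$, is symmetric and uniformly positive definite, and satisfies $\tilde ADu=P$. Thus $\tilde A=A(u)$, with $A$ continuous on $u(\overline R)$. Extend $A$ by Tietze's theorem to a continuous map that is constant outside a large ball, and compose it with the nearest-point projection onto the convex hull of $\tilde A(\overline R)$. The result is bounded, uniformly elliptic and uniformly continuous, and $\dv(A(u)Du)=0$ in $B_1$.
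\end{proof}

\end{document}
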